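\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{question*}{Question}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\El}{El}
\DeclareMathOperator{\VC}{VC}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sym}{\mathtt S}
\newcommand{\alt}{\mathtt A}
\newcommand{\cyc}{\mathtt C}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\WW}{\mathcal W}
\newcommand{\sg}[1]{\langle #1\rangle}

\begin{document}

\title[WPD elements and sharp multiple transitivity]{Sharp multiple transitivity from WPD elements, and sharply $2$-transitive hyperbolic groups}
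\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De la Nuez Gonz\'alez gave conditions under which a group acting acylindrically on a hyperbolic space is sharply $\Theta$-transitive, for a transitive robust $\Theta\le\sym_k$. We prove a criterion that applies to every robust $\Theta$ and needs only WPD elements. It allows the normalizers of subgroups of $\Theta$ to normalize larger finite groups, and several of them to be virtually cyclic. Together with two new obstructions, this characterizes sharp $2$-transitivity for all hyperbolic groups outside two explicit families. In particular the characterization is complete when the centralizer of an involution $\sigma$ normalizes no finite group larger than $\sg\sigma$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Fix $k\ge2$. Groups act on the left, and $X^{(k)}$ denotes the set of $k$-tuples of distinct points of $X$. An action on $X$ is \textbf{$k$-sharp} if it is free on $X^{(k)}$, and \textbf{sharply $k$-transitive} if it is also transitive there.

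Rips, Segev and Tent \cite{RST} found the first sharply $2$-transitive groups with no non-trivial abelian normal subgroup. Further constructions for $k=2,3$ appear in \cite{TZ,Tent,AA}, and finitely presented examples are due to de la Nuez Gonz\'alez and Sullivan \cite{NS}. The work closest to this one is \cite{N}, where de la Nuez Gonz\'alez produces such actions for many acylindrically hyperbolic groups. He proposes several generalizations, and raises the problem of deciding which hyperbolic groups are sharply $2$-transitive. We take up both.

\subsection{Hyperbolic sharply $2$-transitive groups}
The \textbf{virtual centralizer} $\VC(N)$ of $N\le G$ is the group of elements of $G$ that centralize a finite index subgroup of $N$. A virtually cyclic group $C$ is \textbf{of dihedral type} if it maps onto the infinite dihedral group. In that case $C^+$ denotes the subgroup of index two that fixes both ends, and the elements of $C\smallsetminus C^+$ are called \textbf{reflections}.

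\begin{thmx}\label{t:hyp}
Let $G$ be an infinite hyperbolic group, and consider the following conditions.
\begin{enumerate}[label=(\roman*)]
\item $G$ has exactly one conjugacy class of involutions, that of $\sigma$ say.
\item The centralizer $C=C_G(\sigma)$ is infinite, and $C\ne G$.
\item The group $E=\VC(C)$ satisfies $E\cap gEg^{-1}=1$ for all $g\in G\smallsetminus C$.
\end{enumerate}
Then the following holds.
\begin{enumerate}[label=(\Alph*)]
\item If (i)--(iii) hold and $C$ is not of dihedral type, then $G$ is sharply $2$-transitive.
\item If $G$ is sharply $2$-transitive, then (i) and (ii) hold. So does (iii), unless $G$ contains a finite sharply $2$-transitive group of degree $2^n\ge4$.
\item If $G$ is sharply $2$-transitive and $C$ is of dihedral type, then no reflection of $C$ is an involution, and some reflection has square different from $\sigma$.
\end{enumerate}
\end{thmx}

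\begin{corx}\label{c:iff}
Let $G$ be an infinite hyperbolic group and $\sigma\in G$ an involution with centralizer $C$.
\begin{enumerate}
\item Suppose that $C$ is not of dihedral type and that $G$ contains no finite sharply $2$-transitive group of degree $2^n\ge4$. (The latter holds if $G$ contains no $\cyc_2\times\cyc_2$, or has no odd torsion.) Then $G$ is sharply $2$-transitive if and only if (i)--(iii) hold.
\item Suppose that $\sg\sigma$ is the largest finite subgroup normalized by $C$. Then $G$ is sharply $2$-transitive if and only if (i) and (ii) hold and $C$ is not of dihedral type.
\end{enumerate}
\end{corx}

The ``if'' half of (2) is \cite[Theorem A]{N}. A characterization for groups without $\cyc_2\times\cyc_2$ is stated in \cite[Corollary B]{N}, but it needs correcting in both directions. The group $(\cyc_4\times\Z)*\Z$ violates its conditions and is sharply $2$-transitive, while $(\cyc_4*_{\cyc_2}\cyc_4)*\Z$ satisfies them and is not. See Appendix~\ref{s:ex}.

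\subsection{Robust groups and sharply $\Theta$-transitive actions}
We use the terminology of \cite{NS,N}. Let $\Theta\le\sym_k$. A $k$-sharp action is \textbf{sharply $\Theta$-transitive} if there is one orbit of $k$-sets and the stabilizer of a $k$-set induces on it the permutation group $\Theta$. It has \textbf{generalized characteristic $2$} if this stabilizer acts freely outside the $k$-set.

The group $\Theta$ is \textbf{robust} if no $\Omega\le\Theta$ has a non-empty union of non-free orbits on $\{1,\dots,k\}$ whose size is a multiple of $|\Omega|$. By \cite{NS}, these are exactly the groups for which sharply $\Theta$-transitive actions on infinite sets exist. A subgroup of $\Theta$ with a free orbit is called \textbf{docile}.

\subsection{Seeds and the main result}
Let $\Theta\le\sym_k$ be robust, and let $G\ge\Theta$ be a countable group acting by isometries on a geodesic hyperbolic space $\HH$ with base point $o$. We write $\El(h)$ for the maximal virtually cyclic subgroup containing a loxodromic WPD element $h$. Let $\DD$ be a set of representatives of the docile subgroups of $\Theta$ up to conjugacy in $G$. For $\Omega\in\DD$ put
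\[
N_\Omega=N_G(\Omega),\qquad E_\Omega=\VC(N_\Omega),\qquad D_\Omega=N_G(E_\Omega).
\]
Then $\Omega\le E_\Omega$ and $N_\Omega\le D_\Omega$. We call $\Omega$ \textbf{rigid} if $E_\Omega\ne\Omega$.

We consider countable $G$-sets $X$ with a $k$-set $A\subseteq X$ and an equivariant assignment of a non-empty set $|x|\subseteq\HH$ to each $x\in X$. The basic example is $X=G/H$ with $|gH|=gHo$. Let $S_\Omega$ be the set of points of $X$ with non-trivial stabilizer in $\Omega$. The first three conditions on $X$ are these.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $X$ is $k$-sharp. The group $\Theta$ preserves $A$, acts on it as on $\{1,\dots,k\}$, and acts freely on $X\smallsetminus A$.
\item\label{S2} The setwise stabilizer of every $k$-set is conjugate into $\Theta$.
\item\label{S3} For each $\Omega\in\DD$ there is a loxodromic WPD element $h_\Omega\in N_\Omega$ such that the sets $|x|$ with $x\notin S_\Omega$ have projections of uniformly bounded diameter to $\El(h_\Omega)o$.
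\end{enumerate}
The next two are required for each rigid $\Omega$.
\begin{enumerate}[label=(S\arabic*),resume]
\item\label{S4} $\Omega$ has exactly one free orbit $\Omega a_\Omega$ in $A$. The group $N_\Omega$ is transitive on $O_\Omega=D_\Omega a_\Omega$, and $D_\Omega$ acts freely outside $S_\Omega\cup O_\Omega$. If $E_\Omega$ is infinite, then $D_\Omega=E_\Omega$.
\item\label{S5} For $\Omega'\in\DD$ and $g\in G$ we have $|E_\Omega\cap gE_{\Omega'}g^{-1}|<|\Omega|$, unless $\Omega'=\Omega$ and $g\in D_\Omega$.
\end{enumerate}

Lemma~\ref{l:basic} shows that $D_\Omega$ preserves $S_\Omega$ and that $E_\Omega$ acts freely outside it. For rigid $\Omega$, a tuple in $X^{(k)}$ is \textbf{$\Omega$-special} if its entries lie in $S_\Omega\cup E_\Omega x$ for some $x\notin S_\Omega$. It is \textbf{outer} if $x\notin O_\Omega$. Choose $D_\Omega$-equivariant retractions $r_\Omega\colon X\to S_\Omega\cup O_\Omega$. Define a graph $\Gamma$ with vertex set $G\backslash X^{(k)}$ as follows: for each rigid $\Omega$ and each $D_\Omega$-orbit of outer $\Omega$-special tuples $t$, there is one edge from $[t]$ to $[r_\Omega t]$.
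\begin{enumerate}[label=(S\arabic*),resume]
\item\label{S6} The retractions can be chosen so that $\Gamma$ is a forest.
\end{enumerate}
Here loops and double edges count as cycles.

\begin{definition}
A \textbf{$\Theta$-seed} is a $G$-set as above that satisfies \ref{S1}--\ref{S6}.
\end{definition}

\begin{thmx}\label{t:main}
Let $\Theta\le\sym_k$ be any robust group. Every $\Theta$-seed has an infinite quotient on which $G$ acts sharply $\Theta$-transitively, in generalized characteristic $2$.
\end{thmx}

Let us compare this with the main theorem of \cite{N}, where $\Theta$ is transitive, the action on $\HH$ is acylindrical, and $\Omega$ is always the largest finite group normalized by $N_\Omega$. All three assumptions have been dropped.

The ample seeds of \cite{N} are seeds in our sense with no rigid subgroup, so that \ref{S4}--\ref{S6} are vacuous. Its flat seeds have a single rigid subgroup, which has prime order and normalizer $\Omega\times\Z$. Condition \ref{S6} is the version for ordered tuples of the supportedness condition imposed on them. It is more demanding, because it also sees setwise stabilizers, and we make no claim about flat seeds that satisfy only the unordered version. All applications of flat seeds made in \cite{N} are covered (Appendix~\ref{s:ex}).

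Theorem~\ref{t:main} thus carries out three of the generalizations proposed in \cite{N}: rigid subgroups of any order, several elementary normalizers, and WPD elements. Corollary~\ref{c:iff}(2) shows that a fourth, normalizers of dihedral type, already fails for $k=2$.

When $\Theta$ acts freely, no seed has to be supplied.

\begin{corx}\label{c:free}
Let $\Theta$ act freely on $\{1,\dots,k\}$, and let $G$ be as above. Assume that:
\begin{itemize}
\item every subgroup of $G$ of order dividing $k$ is conjugate into $\Theta$;
\item every $N_\Omega$ contains a loxodromic WPD element, and $E_\Omega=\Omega$ whenever $|\Omega|<k$;
\item if $|\Theta|=k$, then $N_\Theta$ is not of dihedral type and $|E_\Theta\cap gE_\Theta g^{-1}|<k$ for all $g\notin N_\Theta$.
\end{itemize}
Then $G$ is sharply $\Theta$-transitive. In particular, part (A) of Theorem~\ref{t:hyp} holds for every countable group in which $C$ contains a loxodromic WPD element for some action of $G$ on a hyperbolic space.
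\end{corx}

\subsection{Remaining cases}
Theorem~\ref{t:hyp} falls short of a complete characterization in two families.

\begin{question*}
Can the centralizer of an involution in a sharply $2$-transitive hyperbolic group be of dihedral type? Which hyperbolic groups that violate (iii) are sharply $2$-transitive?
\end{question*}

Groups of the second kind exist (Appendix~\ref{s:ex}), so the exception in part (B) cannot be removed.

\subsection{Outline of the paper}
The plan is that of \cite{N}: pass to successive quotients of the seed using long elements of the groups $N_\Omega$, and record the forced identifications in a forest. Long elements were used in a similar way by Hull and Osin \cite{HO} to build highly transitive actions. We analyse a single step differently, using nearest point projections in the manner of Bestvina, Bromberg and Fujiwara \cite{BBF}.

Sections~\ref{s:prelim} and~\ref{s:sc} supply the long element. Section~\ref{s:ext} describes the points of the quotient as trees, and Section~\ref{s:fellow} compares paths in $k$ such trees. Sections~\ref{s:sharp} and~\ref{s:forest} show that the quotient is again a seed. The main new point there is Lemma~\ref{l:tight}. The theorems are proved in Section~\ref{s:proofs}.

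\section{Geometric preliminaries}\label{s:prelim}

\subsection{Projections}
For $W\subseteq\HH$ let $\pi_W(p)=\{w\in W: d(p,w)\le d(p,W)+1\}$. Distances between sets are infima. For $P,Q\subseteq\HH$ put
\[
d_W(P,Q)=\diam\bigl(\pi_W(P)\cup\pi_W(Q)\bigr),\qquad \gap_W(P,Q)=d\bigl(\pi_W(P),\pi_W(Q)\bigr).
\]
The following consequences of the thinness of quadrilaterals are standard.

\begin{fact}\label{f:proj}
For each $\lambda$ there is $\theta$ such that the following holds for all $\lambda$-quasiconvex $W,W'$ and all $p,p'\in\HH$.
\begin{enumerate}[label=(\alph*)]
\item $d_W(p,p')\le d(p,p')+\theta$, and $\diam\pi_{W'}(W)\le\diam\pi_W(W')+\theta$.
\item If $d_W(p,p')>\theta$, then every geodesic from $p$ to $p'$ passes within $\theta$ of $\pi_W(p)$ and of $\pi_W(p')$, and
\[
d(p,p')\ge d(p,W)+d_W(p,p')+d(W,p')-\theta.
\]
\end{enumerate}
\end{fact}

Given $R\ge\theta+1$, we say that $W$ \textbf{separates} $P$ from $Q$ if $\gap_W(P,Q)>R$. Part (b) below is a form of the Behrstock inequality; compare \cite{BBF}.

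\begin{lemma}\label{l:sep}
Let $W,W'$ be $\lambda$-quasiconvex.
\begin{enumerate}[label=(\alph*)]
\item If $W$ separates $P$ from $Q$, then $d(P,Q)\ge d(P,W)+1$.
\item If $W$ separates $p$ from $W'$, then $W'$ does not separate $p$ from $W$.
\item If $gP=P$, then $W$ does not separate $P$ from $gW$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from Fact~\ref{f:proj}(b). By (a), a failure of (b) would give $d(p,W')>d(p,W)>d(p,W')$. A failure of (c) would give $d(P,gW)>d(P,W)$, whereas these distances are equal.
\end{proof}

\subsection{WPD elements}
A loxodromic element $h$ is \textbf{WPD} if for every $\varepsilon$ there is $n$ such that only finitely many elements of $G$ move both $o$ and $h^no$ by at most $\varepsilon$. We use the following, from \cite[Proposition 6]{BF} and \cite[\S6.1]{DGO}.

\begin{fact}\label{f:wpd}
Let $h$ be loxodromic and WPD. The stabilizer $\El(h)$ of its pair of fixed points at infinity is the maximal virtually cyclic subgroup containing $h$, and has quasiconvex orbits. The subgroup $\El^+(h)$ fixing both points consists of the elements that commute with a non-trivial power of $h$, and some such power is central in it. Given finitely many such elements $h$, translates $g\El(h)o$ for which the groups $g\El(h)g^{-1}$ are distinct have uniformly bounded projections to one another.
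\end{fact}

\begin{lemma}\label{l:vc}
Let $N\le G$ contain a loxodromic WPD element $h$. If $N$ is virtually cyclic, then $\VC(N)=\El^+(h)$, and its normalizer is $\El(h)$. Otherwise $\VC(N)=\bigcap_{n\in N}\El(nhn^{-1})$, and this is the largest finite subgroup normalized by $N$.
\end{lemma}
\begin{proof}
The first case is immediate from Fact~\ref{f:wpd}. In the second, $N\not\le\El(h)$, so the intersection involves two distinct maximal virtually cyclic groups and is finite. It is normalized by $N$, and it contains $\VC(N)$ by Fact~\ref{f:wpd}. Finally, any finite group normalized by $N$ lies in $\VC(N)$.
\end{proof}

\begin{lemma}\label{l:basic}
Assume \ref{S1} and \ref{S3}, and let $\Omega\in\DD$. Then $N_\Omega$ has finite index in $D_\Omega$, the group $D_\Omega$ preserves $S_\Omega$, and $E_\Omega$ acts freely on $X\smallsetminus S_\Omega$.
\end{lemma}
\begin{proof}
If $E_\Omega$ is finite, then $D_\Omega$ permutes its finitely many subgroups. Otherwise $D_\Omega=\El(h_\Omega)$. This gives the first claim. The finite set $S_\Omega\subseteq A$ is $N_\Omega$-invariant, and by \ref{S3} all other points have infinite $\sg{h_\Omega}$-orbits. So $S_\Omega$ is the union of the finite $D_\Omega$-orbits. If $e\in E_\Omega$ fixes $x\notin S_\Omega$, then it fixes the infinite orbit of $x$ under some power of $h_\Omega$ pointwise. Hence $e=1$.
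\end{proof}

\section{Transversality and small cancellation}\label{s:sc}

Fix a seed $X$. In geometric statements we write $x$ for $|x|$.

Choose one group $P$ in each conjugacy class that meets $\{\El(h_\Omega):\Omega\in\DD\}$. By \ref{S4} and \ref{S5} we may include every infinite $E_\Omega$ among those chosen. An \textbf{axis} is a set $Y=gPo$, indexed by the coset $gP$. Put $G_Y=gPg^{-1}$, and let $S(Y)$ be the union of the finite $G_Y$-orbits in $X$. This is a translate of some $S_\Omega$. By \ref{S3}, the diameter of $\pi_Y(x)$ is uniformly bounded for $x\notin S(Y)$.

Now fix $\Omega\in\DD$ and abbreviate $E=E_\Omega$, $N=N_\Omega$, $S=S_\Omega$. Given $\alpha\in N$ centralizing $E$, let
\[
Z_0=E\cdot[o,\alpha o]\ \text{ if $E$ is finite},\qquad Z_0=Eo\ \text{ if $E$ is infinite}.
\]
A \textbf{bridge} is a translate $Z=gZ_0$, indexed by $gE$. Put $G_Z=gEg^{-1}$ and $S(Z)=gS$. When $E$ is infinite, bridges are axes. Let $\WW$ be the family of all axes and bridges. Its members are quasiconvex with a constant independent of $\alpha$, and this fixes $\theta$.

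\begin{lemma}\label{l:alpha}
Let $\Phi\subseteq X$ be finite and $\kappa>0$. There are $R\ge\theta+1$ and $\alpha\in N$, centralizing $E$ and fixing $S$ pointwise, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For $W\in\WW$ we have $\diam\pi_W(W')\le R$ for all $W'\in\WW\smallsetminus\{W\}$, and $\diam\pi_W(x)\le R$ for all $x\notin S(W)$.
\item $d(o,x)\le R$ for $x\in\Phi$, and $Z_0$ lies in the $R$-neighbourhood of $No$.
\item For $\Omega'\in\DD$, the set $E_{\Omega'}o$ has diameter at most $R$ if $E_{\Omega'}$ is finite. Otherwise it lies in the $R$-neighbourhood of the orbit of $o$ under the centre of $E_{\Omega'}$.
\item $d(o,\alpha o)\ge\kappa R$. If $E$ is infinite, then also $d(o,\alpha^2o)\ge\kappa R$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $E$ is infinite, then (a)--(c) hold for large $R$ independently of $\alpha$, and we take for $\alpha$ a suitable high power of $h_\Omega$.

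Let $E$ be finite. We use a small cancellation word of the usual kind, as in \cite{BF,N}. By Lemma~\ref{l:vc} there are $N$-conjugates $h_1,\dots,h_s$ of $h_\Omega$, with $s\ge2$, such that the groups $\El(h_i)$ are distinct and intersect in $E$. After passing to a common power, each $h_i$ fixes $S$ pointwise and centralizes $\El^+(h_i)$, which contains $E$. Let $\tau$ be their stable translation length. Put $h_{i+s}=h_i$ and
\[
w_i=h_1^{n(M+1)}h_2^{n(M+2)}\cdots h_i^{n(M+i)},\qquad \alpha=w_M,\qquad R=2(s+10)nM\tau .
\]
Here $n$ is large, and ``bounded'' will mean bounded independently of $n$ and $M$.

Let $Y_i$ be the axis with stabilizer $w_{i-1}\El(h_i)w_{i-1}^{-1}$. Then $S(Y_i)=S$ and $Y_i\ne Y_{i+1}$. The broken geodesic through the points $w_io$ has long sides and bounded Gromov products at its corners, so it stays boundedly close to $\gamma=[o,\alpha o]$. Thus $\gamma$ is cut into $M$ consecutive pieces, the $i$th of which runs boundedly close to $Y_i$. Its length and $\diam\pi_{Y_i}(\gamma)$ both equal $n(M+i)\tau$ up to a bounded error. Now (b) and (c) hold for large $n$, and (d) holds if moreover $M\ge4(s+10)\kappa$.

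For (a), by Fact~\ref{f:proj}(a) and Fact~\ref{f:wpd} it remains to treat $W=Z_0$. Suppose that a set $Q$ has projection of diameter greater than $R$ to $Z_0$. Then some geodesic with ends in $Q$ runs boundedly close to $s+4$ consecutive pieces. If $Q=x\notin S$, this gives $x$ a large projection to some $Y_i$, which is impossible. If $Q$ is an axis, it has large projections to two distinct $Y_i$, which is also impossible.

Finally let $Q=gZ_0$. Each of the $s+4$ pieces has a long overlap with a piece of $g\gamma$, so $Y_i=gY_{i'}$ for some $i'$. For the middle $s+2$ indices, $g\gamma$ also runs along the two adjacent pieces of $\gamma$. Hence $\diam\pi_{Y_i}(g\gamma)$ is boundedly close to both $n(M+i)\tau$ and $n(M+i')\tau$, and so $i=i'$. Thus $g$ stabilizes $s+2$ consecutive axes $Y_i$. It fixes the ends of the middle $s$ of them, because it preserves the far apart sets $\pi_{Y_i}(Y_{i-1})$ and $\pi_{Y_i}(Y_{i+1})$. For these $s$ indices, $w_{i-1}^{-1}gw_{i-1}$ lies in $\El^+(h_i)$ and so commutes with $h_i$. It is therefore independent of $i$, and lies in $\bigcap_i\El(h_i)=E$. Since the $w_i$ centralize $E$, we get $g\in E$.
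\end{proof}

\section{Extending a seed: the geometry of the extension}\label{s:ext}

Keep $\Omega$ as above, and fix retractions witnessing \ref{S6}. A \textbf{step} is given by points $b_1,\dots,b_m$ and $a_1,\dots,a_m$ of $X\smallsetminus S$, in one of two ways.
\begin{itemize}
\item In a \textbf{joining step}, $\Omega$ is not rigid, so $E=\Omega$. The $a_j$ represent the free $\Omega$-orbits in $A$, and the $b_j$ represent those in another $\Omega$-invariant $k$-set containing $S$.
\item In an \textbf{absorbing step}, $\Omega$ is rigid, $m=1$, $b_1\notin S\cup O_\Omega$ and $a_1=r_\Omega(b_1)$.
\end{itemize}
Let $\Phi$ be any finite set containing $A$ and all $a_j,b_j$. Take $\alpha$ and $R$ from Lemma~\ref{l:alpha}, and put $\ell=d(o,\alpha o)$.

From now on $O(R)$ denotes a quantity bounded by an absolute constant times $R$. Only finitely many such constants occur, and we take $\kappa$ much larger than all of them. We write $P\approx_WQ$ for $d_W(P,Q)=O(R)$. Since $S_{\Omega'}\subseteq\Phi$ is $D_{\Omega'}$-invariant, we have
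\begin{equation}\label{e:periph}
d(p,x)\le R\qquad\text{for all }\Omega'\in\DD,\ p\in D_{\Omega'}o,\ x\in S_{\Omega'}.
\end{equation}
In particular a bridge $Z$ lies in the $2R$-neighbourhood of each $x\in S(Z)$.

\begin{observation}\label{o:either}
If $Z,W\in\WW$ are distinct and $d_Z(p,p')>5R$, then $Z\approx_Wp$ or $Z\approx_Wp'$.
\end{observation}
\begin{proof}
As $\diam\pi_Z(W)\le R$, the set $Z$ separates $W$ from $p$ or from $p'$. Apply Lemma~\ref{l:sep}(b).
\end{proof}

Let $T$ be the oriented graph with vertex set $X$ and an edge from $gb_j$ to $g\alpha a_j$ for each $g\in G$ and $j\le m$. We say that this edge lies \textbf{over} the bridge $gZ_0$. Its \textbf{feet} are the points $go$ and $g\alpha o$ of that bridge. Each endpoint of the edge is within $R$ of the corresponding foot.

Let $X'$ be the $G$-set of components of $T$, with quotient map $q\colon X\to X'$. For $L\in X'$ put $|L|=\bigcup_{x\in L}|x|$.

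\begin{lemma}\label{l:tree}
The graph $T$ is a forest. If an edge of $L\in X'$ lies over $Z$, then each of its two sides in $L$ projects to $Z$ within $O(R)$ of the corresponding foot. In particular $q$ is injective on $\Phi$.
\end{lemma}
\begin{proof}
The edges over $Z_0$ join $eb_j$ to $e\alpha a_j$ for $e\in E$. Their endpoints lie outside $S$, so each projects to $Z_0$ within $O(R)$ of its foot. No two of these edges share a vertex. Indeed, $E$ acts freely outside $S$, so the initial vertices are distinct, and so are the terminal ones. An initial vertex is never a terminal one: for finite $E$ they project near $o$ and near $\alpha o$ respectively, and for infinite $E$ they lie in different $E$-orbits.

Consider a reduced path $x_0,\dots,x_n$ whose edges lie over $Z_1,\dots,Z_n$. By the above, $Z_i\ne Z_{i+1}$. Both bridges come within $R$ of $x_i$, so $Z_{i+1}\approx_{Z_i}x_i$ and $Z_i\approx_{Z_{i+1}}x_i$. Let $p\in|x_n|$. We show that $p\approx_{Z_i}x_i$ by downward induction on $i$, the case $i=n$ being clear. If it holds for $i+1$, then $Z_{i+1}$ separates $p$ from $Z_i$. By Lemma~\ref{l:sep}(b) we get $\gap_{Z_i}(p,Z_{i+1})\le R$, so $p\approx_{Z_i}x_i$. The constant obtained does not depend on the one assumed, so errors do not accumulate.

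The case $i=1$ gives $x_n\ne x_0$ and the claim about sides. Two points of $\Phi$ are both within $R$ of $o$, so they cannot lie on opposite sides of an edge.
\end{proof}

\begin{lemma}\label{l:tri}
For $L\in X'$ and $W\in\WW$, exactly one of the following holds.
\begin{enumerate}
\item $L$ contains exactly one point of $S(W)$, and has no edge over $W$.
\item $L$ contains no point of $S(W)$, and has exactly one edge over $W$.
\item $L$ contains no point of $S(W)$, has no edge over $W$, and $\diam\pi_W(L)=O(R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A translate of $S(W)$ lies in $\Phi$, so $L$ contains at most one of its points. Suppose that $L$ has an edge over $W$. Each side of it has projection of diameter $O(R)$ to $W$. So neither side contains a second edge over $W$ or a point of $S(W)$.

Suppose now that $L$ has no such edge and no such point, and let $p,p'\in|L|$. Let $Z_1,\dots,Z_n$ be the bridges along the path from a vertex containing $p$ to one containing $p'$. Consecutive terms of $p,Z_1,\dots,Z_n,p'$ come within $R$ of a common vertex, so they are related by $\approx_W$. By Lemma~\ref{l:tree} and Observation~\ref{o:either}, each term is related by $\approx_W$ to $p$ or to $p'$. Looking at the first term related to $p'$ and at its predecessor gives $p\approx_Wp'$.
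\end{proof}

\section{Fellow-traveling paths}\label{s:fellow}

We say that $p\in\HH$ is \textbf{near} $L\in X'$ if $\gap_Z(p,L)\le\mu R$ for every bridge $Z$. Here $\mu$ is an absolute constant, large enough for the estimates by which nearness is verified below. None of those estimates depends on $\mu$.

\begin{lemma}\label{l:gate}
Let $p$ be near $L$. There is a unique vertex $v\in L$ such that, for every edge of $L$, the projection of $p$ to its bridge is within $O(R)$ of the foot on the side of $v$. Moreover $v\approx_Zp$ for every bridge $Z$ with $L\cap S(Z)=\emptyset$.
\end{lemma}
\begin{proof}
For each edge, $p$ projects within $O(R)$ of exactly one foot. This gives uniqueness. Choose $v$ with $d(p,v)\le d(p,L)+1$. Suppose that for an edge over $Z$ the point $p$ projects close to the foot of the endpoint $v'$ on the side opposite to $v$. Then $d(p,v')\le d(p,Z)+O(R)$, while $d(p,v)\ge d(p,Z)+\ell-O(R)$ by Fact~\ref{f:proj}(b). This contradicts the choice of $v$. The last claim follows from Lemma~\ref{l:tri}.
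\end{proof}

We call $v$ the \textbf{gate} of $L$ at $p$. If $d(p,x)=O(R)$, then $p$ is near $q(x)$ and the gate is $x$. A $k$-tuple is \textbf{centred} at $p$ if it consists of the gates at $p$ of $k$ distinct trees, all of which $p$ is near.

Let $\varphi$ be the $E$-equivariant map on $S\cup\bigcup_jEb_j$ that fixes $S$ pointwise and sends $b_j$ to $a_j$. Let $J$ be the graph on $X^{(k)}$ with an edge from $gt$ to $g\alpha\varphi(t)$ for every $g\in G$ and every $t\in X^{(k)}$ with entries in the domain of $\varphi$. For $e\in E$, the pairs $(g,t)$ and $(ge^{-1},et)$ define the same edge. The two ends of an edge have the same image under $q$.

\begin{lemma}\label{l:chain}
Two centred tuples with the same image under $q$ are joined by a path in $J$.
\end{lemma}
\begin{proof}
Let $(v_j)$ and $(v'_j)$ be centred at $p$ and $p'$, with $v_j,v'_j\in L_j$. Let $\mathcal Z$ be the finite set of bridges under the edges of the paths $[v_j,v'_j]$. Each $Z\in\mathcal Z$ has $d_Z(p,p')\ge\ell-O(R)$. By Lemmas~\ref{l:tri} and~\ref{l:gate}, for each $j$ either $L_j$ meets $S(Z)$, or $[v_j,v'_j]$ contains the unique edge of $L_j$ over $Z$.

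The paths that cross a given $Z$ all do so along the orientation of $T$, or all against it. To see this, translate so that $Z=Z_0$. Opposite crossings would give $e,e'\in E$ with $d(eo,\alpha e'o)=O(R)$ and $d(\alpha eo,e'o)=O(R)$. For finite $E$ the first estimate is false. For infinite $E$ the two together give $d(o,\alpha^2o)=O(R)$, which is also false.

Order $\mathcal Z$ by distance from $p$. Let $Z\ne Z'$ in $\mathcal Z$ satisfy $d(p,Z)\le d(p,Z')$. By Lemma~\ref{l:sep}(a), $Z'$ does not separate $p$ from $Z$, and so it separates $p'$ from $Z$. Hence
\begin{equation}\label{e:order}
Z\approx_{Z'}p\qquad\text{and}\qquad Z'\approx_Zp'.
\end{equation}
In particular there are no ties. By Lemma~\ref{l:tree} and \eqref{e:order}, each path $[v_j,v'_j]$ meets its bridges in increasing order. So we can move from $(v_j)$ to $(v'_j)$ by taking the $Z\in\mathcal Z$ in order, and crossing all the edges over $Z$ at once.

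Such a move is an edge of $J$, provided that whenever $L_j$ contains a point $s\in S(Z)$, the $j$th entry equals $s$ at that moment. Consider any edge of such an $L_j$, over $Z'$ say. Then $Z'\ne Z$, and $s\approx_{Z'}Z$ because $d(s,Z)\le2R$. If the edge is on $[v_j,v'_j]$, then \eqref{e:order} shows that $s$ is on the side of $v'_j$ exactly when $Z'$ precedes $Z$. If it is not, then $p$ and $p'$ both project close to the foot on the side of the path. By Observation~\ref{o:either} so does $Z$, and $s$ is on that side. In both cases $s$ is on the same side as the current entry. Since this holds for all edges, the two are equal.
\end{proof}

\section{Preservation of $k$-sharpness}\label{s:sharp}

The graph $G\backslash J$ has one edge from $[t]$ to $[\varphi(t)]$ for each $E$-orbit of tuples $t$ in the domain of $\varphi$. In an absorbing step it is the subgraph of $\Gamma$ formed by the edges that come from the free orbit $D_\Omega b_1$, and we put $\Delta=\Gamma$. In a joining step we let $\Delta$ be $\Gamma$ with the edges of $G\backslash J$ added. The step is \textbf{admissible} if $\Delta$ is a forest, which is automatic for absorbing steps. We assume admissibility in this section and the next.

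\begin{lemma}\label{l:sharp}
The action on $X'$ is $k$-sharp.
\end{lemma}
\begin{proof}
Let $g\ne1$ fix distinct trees $L_1,\dots,L_k$. It preserves the orientation of $T$, and it cannot fix a vertex in each $L_j$. So it translates along a line in one of them. Take an edge on this line, over $Z$ say, and let $p$ be one of its feet.

We claim that $p$ is near every $L_j$. Let $u\in|L_j|$. By Lemma~\ref{l:tree}, for $n\ge2$ the bridge $g^{\pm(n-1)}Z$ separates $p$ from $g^{\pm n}Z$. So $d(p,g^nZ)\to\infty$ as $|n|\to\infty$, by Lemma~\ref{l:sep}(a). For large $|n|$ the same lemma shows that $g^{-n}Z$ does not separate $p$ from $u$, so $g^nu\approx_Zg^np$. For large $n$, the points $g^nu,g^{-n}u\in|L_j|$ therefore project to $Z$ within $O(R)$ of the two different feet. This gives $\gap_Z(p,L_j)=O(R)$. For any other bridge $W$, Observation~\ref{o:either} and $p\in Z$ give $\gap_W(p,L_j)=O(R)$. The claim follows.

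Let $t$ be the tuple of gates at $p$. Then $gt$ is centred at $gp$ and has the same image, so $t$ and $gt$ lie in one component of $J$ by Lemma~\ref{l:chain}. Since $G$ acts freely on $X^{(k)}$, the graph $J$ covers the forest $G\backslash J$. So each component of $J$ maps injectively to $G\backslash J$. Hence $gt=t$ and $g=1$, a contradiction.
\end{proof}

\begin{lemma}\label{l:S15}
The $G$-set $X'$, with the $k$-set $q(A)$, satisfies \ref{S1}--\ref{S5}.
\end{lemma}
\begin{proof}
A finite group that stabilizes a tree $L$ fixes one of its vertices. With Lemma~\ref{l:sharp} and the injectivity of $q$ on $A$, this gives \ref{S1}. The new exceptional sets are the $q(S_{\Omega'})$.

For the same reason, every orbit of a finite group in $X'$ lifts bijectively to an orbit in $X$. The stabilizer of a $k$-set in $X'$ is finite, so it also preserves a $k$-set in $X$. This gives \ref{S2}.

By Lemmas~\ref{l:tree} and~\ref{l:tri}, a tree that misses $S(Y)$ has projection of diameter at most $\ell+O(R)$ to the axis $Y$. This gives \ref{S3}. Condition \ref{S5} does not involve $X$.

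In \ref{S4} only freeness needs proof. Let $\Omega'$ be rigid, and let $d\in D_{\Omega'}$ fix $L\notin q(S_{\Omega'}\cup O_{\Omega'})$. By Lemma~\ref{l:basic}, some positive power of $d$ centralizes $\Omega'$ and fixes $S_{\Omega'}$ pointwise. That power fixes the $k$ points of $q(S_{\Omega'})\cup\Omega'L$, so it is trivial. Thus $d$ has finite order and fixes a vertex of $L$. Hence $d=1$.
\end{proof}

\section{Preservation of the forest condition}\label{s:forest}

In this section $\Omega$ denotes any rigid subgroup, which need not be the one used in the step.

\subsection{Tuples that are special in two ways}
A \textbf{flat} of type $\Omega$ is a set $F=gD_\Omega o$, indexed by the pair $(\Omega,gD_\Omega)$. Put $E_F=gE_\Omega g^{-1}$ and $S_F=gS_\Omega$. A tuple $t$ is \textbf{special for $F$} if $g^{-1}t$ is $\Omega$-special. If $E_F$ is infinite, then $F$ is an axis. Let $\WW_0\subseteq\WW$ consist of these axes and of all bridges. The equation $W=F$ always refers to this identification.

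We say that $W\in\WW_0$ \textbf{belongs} to $F$ if $G_W=E_F$. In that case $W$ lies in the $R$-neighbourhood of $F$, by \ref{S5} and Lemma~\ref{l:alpha}(b). Otherwise $|E_F\cap G_W|<|\Omega|$, by \ref{S5}.

\begin{lemma}\label{l:flat}
Let $F$ be a flat, $p\in F$ and $W\in\WW_0$.
\begin{enumerate}[label=(\alph*)]
\item If $W\ne F$, then $\diam\pi_W(E_Fp)=O(R)$, and $fW\approx_Wp$ for all $f\in E_F\smallsetminus G_W$.
\item If $W$ does not belong to $F$, then $\diam\pi_W(F)=O(R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $E_Fp$ either is the axis $F$ or has diameter at most $R$. This gives the first claim in (a). The second follows from Lemma~\ref{l:sep}(c) with $P=E_Fp$. For (b), choose $f\in E_F\smallsetminus G_W$ and apply (a) to every $p\in F$.
\end{proof}

\begin{lemma}\label{l:tight}
Let $(L_1,\dots,L_k)\in X'^{(k)}$ be special for two distinct flats $F$ and $F'$. Then there is $p\in F$ such that $\gap_W(p,L_j)=O(R)$ for all $j$ and all $W\in\WW_0$.
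\end{lemma}
\begin{proof}
Let $I=\{j:L_j\notin q(S_F)\}$, and define $I'$ likewise for $F'$. The $L_j$ with $j\in I$ lie in one free $E_F$-orbit. If $F$ has type $\Omega$, then $|I|\ge k-|S_\Omega|=|\Omega|$.

Choose $p\in F$ and $p'\in F'$ with $d(p,p')\le d(F,F')+1$. By Fact~\ref{f:proj}(b),
\begin{equation}\label{e:belongs}
p\approx_Wp'\quad\text{whenever $W$ belongs to $F$ or to $F'$.}
\end{equation}
By \eqref{e:periph} we have $\gap_W(p,L_j)=O(R)$ for $j\notin I$, and $\gap_W(p',L_j)=O(R)$ for $j\notin I'$. Let $M_1$ be a large absolute multiple of $R$, and $M_2$ a large absolute multiple of $M_1$. The terms $O(R)$ below depend on neither.

\smallskip
\textbf{Step 1.} \textit{If $d_W(p,p')>2M_1$, then $\gap_W(u,L_i)\le M_1$ for all $i$ and both $u\in\{p,p'\}$.}

Otherwise choose a violating pair $(i,u)$ with $d(W,L_i)$ maximal. By symmetry assume $u=p$, so that $i\in I$. By \eqref{e:belongs}, $W$ does not belong to $F$, and so $|E_F\cap G_W|<|I|$. Hence there are $j\in I$ and $f\in E_F\smallsetminus G_W$ with $fL_i=L_j$. Lemma~\ref{l:flat}(a) gives
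\[
fW\approx_Wp,\qquad W\approx_{fW}fp .
\]
Since $\gap_{fW}(fp,L_j)>M_1$, the set $fW$ separates $L_j$ from $W$. By Lemma~\ref{l:sep}(a),
\[
d(W,L_j)>d(fW,L_j)=d(W,L_i).
\]
By Lemma~\ref{l:sep}(b), applied to each point of $|L_j|$, we have $L_j\approx_WfW\approx_Wp$. Thus $\gap_W(p',L_j)\ge2M_1-O(R)>M_1$. So $(j,p')$ is a violating pair, contrary to maximality.

\smallskip
\textbf{Step 2.} \textit{We have $\gap_W(p,L_i)\le M_2$ for all $i$ and all $W\in\WW_0$.}

Suppose not. If $W=F$, then $W\ne F'$, and by \eqref{e:belongs} we may exchange the roles of the two flats at a cost of $O(R)$. So assume $W\ne F$. We have $i\in I$. For $j\in I$ write $L_j=f_jL_i$ with $f_j\in E_F$, and put $W_j=f_jW$. By Lemma~\ref{l:flat}(a), $\gap_{W_j}(p,L_j)\ge M_2-O(R)$. Step 1 now gives $d_{W_j}(p,p')\le2M_1$, so
\begin{equation}\label{e:far}
\gap_{W_j}(p',L_j)\ge M_2-2M_1-O(R)\qquad(j\in I).
\end{equation}
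In particular $I\subseteq I'$.

By \ref{S5} we have $|E_F\cap E_{F'}|<|I|$, so the $W_j$ are not all equal to $F'$. After replacing $(i,W)$ by some $(j,W_j)$, we may assume $W\ne F'$. For $j\in I$ write $L_j=f'_jL_i$ with $f'_j\in E_{F'}$. By \ref{S5} again, there is $j\in I$ with $f'_j\ne f_j$. Put $V=f_jW$ and $V'=f'_jW$. By \eqref{e:far} and Lemma~\ref{l:flat}(a), both $\gap_V(p',L_j)$ and $\gap_{V'}(p',L_j)$ are at least $M_2-2M_1-O(R)$.

The element $g=f'_jf_j^{-1}\ne1$ fixes $L_j$ and sends $V$ to $V'$. The tree $L_j$ misses $S(V)$, since otherwise $V$ would lie in its $2R$-neighbourhood and the gap would be $O(R)$. By Lemma~\ref{l:basic} applied to $X'$, it follows that $g\notin G_V$. So $V\ne V'$. By Lemma~\ref{l:sep}(c), $V$ does not separate $L_j$ from $V'$. As $\diam\pi_V(V')\le R$, it therefore separates $p'$ from $V'$. In the same way $V'$ separates $p'$ from $V$. This contradicts Lemma~\ref{l:sep}(b).
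\end{proof}

\subsection{The new forest}
Let $F=D_\Omega o$. A bridge can belong to $F$ only in an absorbing step that uses $\Omega$. Every edge over such a bridge goes from $D_\Omega b_1$ to $O_\Omega$. So a tree $L\notin q(S_\Omega\cup O_\Omega)$ has no edge over a bridge belonging to $F$. By Lemma~\ref{l:flat}(b), all points of $F$ that are near $L$ then give the same gate.

Let $s_\Omega(L)$ be this gate, if such points exist. For the remaining $L\notin q(S_\Omega\cup O_\Omega)$, choose $s_\Omega(L)\in L$ in a $D_\Omega$-equivariant way. This is possible because $D_\Omega$ acts freely on these trees. Define the retraction $r'_\Omega$ to be the identity on $q(S_\Omega\cup O_\Omega)$ and $q\circ r_\Omega\circ s_\Omega$ elsewhere. Let $\Gamma'$ be the graph on $G\backslash X'^{(k)}$ defined by these retractions.

\begin{lemma}\label{l:forest}
The graph $\Gamma'$ is a forest. Hence $X'$ is a seed.
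\end{lemma}
\begin{proof}
Suppose that $\Gamma'$ has a cycle. Consider an edge of it, given by an outer $\Omega$-special tuple $t'$. Another half-edge is incident to $[t']$, so $t'=gt''$ for some special tuple $t''$, which either is not outer or defines a different edge. In both cases we cannot have $t''$ of type $\Omega$ and $g\in D_\Omega$. So $t'$ is special for $F=D_\Omega o$ and for a second flat.

Take $p\in F$ from Lemma~\ref{l:tight}, and let $t$ be the tuple of gates of $t'$ at $p$. By \eqref{e:periph}, the entries of $t'$ in $q(S_\Omega)$ lift to $S_\Omega$. The other entries are lifted by $s_\Omega$. Thus $t$ is a centred, outer $\Omega$-special tuple, and $q(r_\Omega t)=r'_\Omega t'$.

We check that $r_\Omega t$ is also centred. Write the entries of $t$ outside $S_\Omega$ as $f_jx$, with $f_j\in E_\Omega$ and one $f_j$ equal to $1$. Write $r_\Omega x=ua_\Omega$ with $u\in D_\Omega$. It suffices to show $d(uo,f_juo)=O(R)$, for then all entries of $r_\Omega t$ are within $O(R)$ of $uo$. This is clear if $E_\Omega$ is finite. If it is infinite, then $F\in\WW_0$, and the trees $q(f_jx)$ are in case (3) of Lemma~\ref{l:tri} for $F$. By Lemma~\ref{l:tight} they all project to $F$ within $O(R)$ of $p$. Hence $d(p,f_jp)=O(R)$. By Lemma~\ref{l:alpha}(c), $uo$ is within $R$ of $zp$ for some central $z\in E_\Omega$, and the estimate follows.

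We have lifted each edge of the cycle to an edge of $\Gamma$ whose ends are represented by centred tuples. Distinct edges have distinct lifts. No lift lies in $G\backslash J$, because an absorbing step sends $D_\Omega b_1$ into $q(O_\Omega)$. By Lemma~\ref{l:chain}, two centred tuples whose images are in one $G$-orbit give vertices in one component of $G\backslash J$. So the lifts form a non-trivial closed walk without repeated edges in the graph obtained from $\Delta$ by contracting the edges of $G\backslash J$. That graph is a forest, which is a contradiction.
\end{proof}

\begin{lemma}\label{l:persist}
Let $t$ be an outer $\Omega$-special tuple with entries in $\Phi$. Then $qt\in X'^{(k)}$. If the edge of $t$ lies in $G\backslash J$, then $[qt]=[qr_\Omega t]$. Otherwise these two vertices are joined by an edge of $\Gamma'$.
\end{lemma}
\begin{proof}
The first two claims are clear. Let $x\notin S_\Omega$ be an entry of $t$, and suppose that $q(x)=q(y)$ with $y\in O_\Omega$. Both $x$ and $y$ are within $R$ of $F=D_\Omega o$. By Lemmas~\ref{l:tree} and~\ref{l:flat}(b), all edges between them lie over bridges belonging to $F$. So the step absorbs the orbit $D_\Omega x$, and the edge of $t$ lies in $G\backslash J$. In all other cases $qt$ is outer. Since $x$ is the gate of $q(x)$ at $o$, we then have $r'_\Omega qt=qr_\Omega t$.
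\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\subsection{General seeds}

\begin{lemma}\label{l:sets}
In a seed, a $k$-set $B$ that is not a translate of $A$ has a translate whose setwise stabilizer is some $\Omega\in\DD$ and which contains $S_\Omega$.
\end{lemma}
\begin{proof}
We argue as in \cite{NS}. By \ref{S2} we may assume that the stabilizer $\Omega$ of $B$ lies in $\Theta$. Both $A\smallsetminus S_\Omega$ and $B\smallsetminus S_\Omega$ are unions of free orbits, so $|\Omega|$ divides $|S_\Omega\smallsetminus B|$. Robustness gives $S_\Omega\subseteq B$. As $B\ne A$, we get $S_\Omega\ne A$, so $\Omega$ is docile. A further translation puts $\Omega$ in $\DD$.
\end{proof}

\begin{lemma}\label{l:induction}
Let $B$ be a $k$-set in a seed. After finitely many admissible steps, the image of $B$ is a translate of the image of $A$.
\end{lemma}
\begin{proof}
The group $\sym_k$ acts on $\Gamma$ by permuting entries, and preserves orientations. Let $\mathcal C$ be the component of an ordering of $B$.

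Suppose first that $\mathcal C$ contains no ordering of $A$. The stabilizer $\Sigma\le\sym_k$ of the tree $\mathcal C$ fixes a vertex $[t]$, and so it is the full stabilizer of $[t]$. By Lemma~\ref{l:sets} we may assume that the underlying set $B_1$ of $t$ has stabilizer $\Omega\in\DD$ and contains $S_\Omega$.

The group $\Omega$ is not rigid. Otherwise \ref{S4} would give $B_1=S_\Omega\cup\Omega b$ for some $b$, and $r_\Omega B_1=S_\Omega\cup\Omega na_\Omega=nA$ for some $n\in N_\Omega$. This would put an ordering of $A$ in $\mathcal C$.

Consider the joining step for $B_1$. The edges of $G\backslash J$ correspond to the $\Omega$-orbits of orderings of $B_1$, hence to the cosets of $\Sigma$ in $\sym_k$. So exactly one such edge leaves each $\sym_k$-translate of $\mathcal C$. Each ends at an ordering of $A$, which lies in none of these translates. Thus $\Delta$ is a forest and the step is admissible. In $\Delta$ there is a path from an ordering of $B$ to an ordering of $A$. Choose $\Phi$ to contain representatives of its edges. By Lemma~\ref{l:persist}, the new graph $\Gamma'$ contains such a path.

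We may therefore assume that $\Gamma$ contains a path from an ordering of $B$ to an ordering of $A$. If the path has an edge, perform the absorbing step for the orbit from which that edge comes, again with $\Phi$ containing representatives of all its edges. By Lemma~\ref{l:persist} we obtain a shorter path. Induction on the length finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Enumerate the $k$-sets of the seed $X_0$. Build quotient seeds $X_0\to X_1\to\cdots$ by applying Lemma~\ref{l:induction} to the image of the $n$th set, whenever that image still has $k$ points. Let $U$ be the direct limit.

Any finitely many equalities in $U$ already hold in some $X_n$. So $A$ embeds in $U$, the action on $U$ is $k$-sharp, and $\Theta$ acts freely outside $A$. The stabilizer of $A$ is $\Theta$ in every $X_n$ by \ref{S2}, and hence also in $U$. By construction every $k$-set of $U$ is a translate of $A$. Finally $U$ is infinite, because $G$ is.
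\end{proof}

We record a simple way to verify \ref{S6}.

\begin{observation}\label{o:leaves}
If no outer special tuple is special for a second flat, then \ref{S6} holds.
\end{observation}
\begin{proof}
As in the first paragraph of the proof of Lemma~\ref{l:forest}, the initial vertex of every edge has valence one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:free}]
Take $X=G$ with $|g|=\{go\}$, and let $A$ be a union of $k/|\Theta|$ orbits of $\Theta$. Conditions \ref{S1}--\ref{S3} are immediate. The only possible rigid subgroup is $\Theta$, with $|\Theta|=k$. The last hypothesis gives $D_\Theta=N_\Theta$ and \ref{S5}, and with Lemma~\ref{l:vc} it gives \ref{S4}. If $(g_1,\dots,g_k)$ is special for $F$ and $F'$, then the $k$ elements $g_jg_1^{-1}$ lie in $E_F\cap E_{F'}$, so $F=F'$. Thus \ref{S6} holds, and Theorem~\ref{t:main} applies.

For the last assertion take $\Theta=\sg\sigma$. It only remains to see that $\VC(G)=1$. This is a normal subgroup of $G$ contained in $E$, so it is trivial by (ii) and (iii).
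\end{proof}

\subsection{Proof of Theorem~\ref{t:hyp}}
An infinite subgroup of a hyperbolic group contains an element of infinite order, and such an element is loxodromic and WPD on the Cayley graph. So part (A) follows from Corollary~\ref{c:free}.

From now on let $G$ act sharply $2$-transitively on $U$, which must be infinite. Any two points are exchanged by a unique element, which is an involution. So the involutions form a single infinite conjugacy class. This proves (i) and shows that $C$ has infinite index. Non-trivial normal subgroups are transitive, hence infinite. As $G$ is neither $\Z$ nor infinite dihedral, it is non-elementary.

Centralizers in hyperbolic groups are quasiconvex \cite[III.$\Gamma$.4.14]{BH}. In a non-elementary hyperbolic group with no non-trivial finite normal subgroup, every quasiconvex subgroup of infinite index generates a free product with some infinite cyclic subgroup \cite[Theorem 1.5]{AH}. So there is $h$ of infinite order with
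\begin{equation}\label{e:free}
\sg{C,h}=C*\sg h .
\end{equation}

The involution $\sigma$ has no fixed point; this fact is attributed to Andr\'e in \cite{N}. Indeed, suppose that $\sigma$ fixes $x$. Let $\sigma'$ be any involution fixing $x$, and let $y\ne x$. The element sending $(y,\sigma y)$ to $(y,\sigma'y)$ conjugates $\sigma$ to $\sigma'$, so it fixes $x$ as well as $y$. Hence $\sigma'=\sigma$, and it follows that $G_x=C$. Then $G=C\cup ChC$. But by \eqref{e:free} this set does not contain $h^2$.

The element sending $(x,\sigma x)$ to $(y,\sigma y)$ commutes with $\sigma$, and it is the only element of $C$ sending $x$ to $y$. So \textbf{$C$ acts regularly on $U$}, which proves (ii).

\begin{proof}[Proof of part (B)]
Let $f\in E\smallsetminus\{1\}$. It commutes with an infinite subgroup of $C$, so one fixed point would give infinitely many. Thus $f$ fixes no point. It follows that $C_G(f)$ acts freely, because an element of it that fixes $x$ also fixes $fx$.

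Suppose that also $f\in gEg^{-1}$. Then $C_G(f)$ contains finite index subgroups of $C$ and of $gCg^{-1}$. Each of them has finitely many orbits on $U$, and so has finite index in $C_G(f)$. Hence $C$ and $gCg^{-1}$ are commensurable, and $gEg^{-1}=E$. Writing $D=N_G(E)$, we have shown that
\begin{equation}\label{e:TI}
E\cap gEg^{-1}=1\quad\text{for all }g\notin D.
\end{equation}
So (iii) holds if $D=C$. Assume $D\ne C$. Then a point stabilizer $D_x$ is non-trivial, and $D=D_xC$.

By Lemma~\ref{l:vc}, the torsion elements of $E$ form a finite group $K\ni\sigma$, which is normal in $D$. No non-trivial element of $D_x$ commutes with a non-trivial element of $K$. In particular $D_x$ is finite. A finite group with a fixed-point-free automorphism of prime order is nilpotent \cite{Th}, so $K$ is nilpotent. Let $V\ne1$ be the group of elements of order at most $2$ in the centre of its Sylow $2$-subgroup. Then $V$ is normal in $D$. By (i) and \eqref{e:TI}, all involutions of $K$ are conjugate to $\sigma$ in $D$, so they form the set $V\smallsetminus\{1\}$. The group $D_x$ acts on this set freely and transitively. Thus $V\rtimes D_x\le G$ is sharply $2$-transitive on $V$, and $|V|=2^n\ge4$.
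\end{proof}

\begin{proof}[Proof of part (C)]
Suppose first that a reflection $c$ is an involution. Let $Z\le C$ be an infinite cyclic subgroup inverted by $c$. The element $t=chch^{-1}$ is also inverted by $c$. Since $Z$ has finitely many orbits on $U$, there are $x\in U$, $n\ge1$ and $z\in Z$ with $t^nx=zx$. The involutions $ct^n$ and $cz$ then both exchange $x$ and $czx$, so they are equal. Hence $t^n\in C$, contradicting \eqref{e:free}.

Now suppose that every reflection has square $\sigma$. Let $\chi\colon U\to\{0,1\}$ distinguish the two $C^+$-orbits, and note that $\sigma\in C^+$. Put $t=\sigma h\sigma h^{-1}$, so that $\sigma t\sigma=t^{-1}$. Call $x$ \textbf{$j$-balanced} if $\chi(t^jx)=\chi(t^{-j}x)$. We claim that there are $j\ge1$ and $j$-balanced points $x,y$ with
\begin{equation}\label{e:opp}
\chi(t^jy)\ne\chi(x),\qquad\chi(y)\ne\chi(t^jx).
\end{equation}
Choose $x_0,x_1$ with $\chi(x_i)=i$. Colour each $n\ge1$ by the four values $\chi(t^{\pm n}x_i)$. By van der Waerden's theorem there is a monochromatic progression $n-d,n,n+d$ with $d\ge1$. If the four values all equal $\varepsilon$, take $j=n$ and $x=y=x_{1-\varepsilon}$. Otherwise take $j=d$, and let $x,y$ be two of the points $t^{\pm n}x_i$ with different values of $\chi$. This proves the claim.

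Put $C'=t^{-j}Ct^j$, $\sigma'=t^{-j}\sigma t^j$ and $\chi'(u)=\chi(t^ju)$. By \eqref{e:free} we have $\sg{C,C'}=C*C'$. Consider the sets
\[
P=\{x,\sigma x\},\qquad Q=\{t^{-j}y,\ t^{-j}\sigma y\}.
\]
The first is $\sigma$-invariant and the second is $\sigma'$-invariant. As $x$ and $y$ are $j$-balanced, the pair $(\chi,\chi')$ takes the constant value $(\chi(x),\chi(t^jx))$ on $P$, and $(\chi(t^jy),\chi(y))$ on $Q$. By \eqref{e:opp} these values differ in both coordinates.

Let $(a,b)\in P\times Q$. The element $c\in C$ with $ca=b$ is a reflection, so it sends $(a,b)$ to $(b,\sigma a)$. The element $c'\in C'$ with $c'b=\sigma a$ is a reflection of $C'$, so it sends $(b,\sigma a)$ to $(\sigma a,\sigma'b)\in P\times Q$. Repeating both moves brings us back to $(a,b)$. So an alternating product of four non-trivial elements of $C$ and $C'$ fixes two points. It must be trivial, which is impossible in $C*C'$.
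\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:iff}]
Part (1) is immediate. In (2) we may assume that $C$ is infinite, and by Lemma~\ref{l:vc} the torsion subgroup of $E$ is $\sg\sigma$. If $C$ is of dihedral type, then every reflection has square $1$ or $\sigma$, so $G$ is not sharply $2$-transitive by part (C).

It remains to see that (iii) is automatic. This is clear if $E=\sg\sigma$. Otherwise $E=\El^+(z)$ for some $z\in C$ of infinite order. The group $\El(z)$ normalizes $\sg\sigma$, so it equals $C$. For $g\notin C$ the group $E\cap gEg^{-1}$ is therefore finite. It lies in $\sg\sigma\cap g\sg\sigma g^{-1}=1$.
\end{proof}

\appendix
\section{Examples}\label{s:ex}

\subsection{Free products}
Let $C$ be an infinite hyperbolic group with a unique involution $\sigma$, let $B\ne1$ be a hyperbolic group without involutions, and put $G=C*B$. Then $C=C_G(\sigma)$ is malnormal and contains $\VC(C)$, so (i)--(iii) hold. Thus $G$ is sharply $2$-transitive whenever $C$ is not of dihedral type.

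This applies to $C=\cyc_4\times\Z$, which normalizes a finite group larger than $\sg\sigma$. So condition (v) of \cite[Corollary B]{N} is not necessary. On the other hand, $(\cyc_4*_{\cyc_2}\cyc_4)*\Z$ satisfies all five conditions listed there. All reflections of its centralizer have square $\sigma$, so it is not sharply $2$-transitive.

\subsection{A sharply $2$-transitive group that violates (iii)}
Write $\alt_4=V\rtimes P$ with $|P|=3$, and put
\[
D=\alt_4*_V(V\times\Z),\qquad G=D*\Z .
\]
All involutions of $G$ are conjugate to a fixed $\sigma\in V$. Its centralizer $C$ is the kernel of the action of $D$ on $V$, so $D=C\rtimes P$. Since $D/V\cong\cyc_3*\Z$, we have $\VC(C)=V$, with normalizer $D$. Thus (iii) fails.

Take $\Theta=\sg\sigma$, $X=G/P$ and $A=\{P,\sigma P\}$. Both $P$ and $D$ are malnormal in $G$, and every element of order $3$ in $D$ is conjugate in $D$ into $P$. This gives \ref{S1}--\ref{S5}. A pair that is special for two flats would give $fx=f'x$ for involutions $f,f'$ in distinct conjugates of $D$. Then $ff'$ would have infinite order and fix $x$, which is impossible. By Observation~\ref{o:leaves} and Theorem~\ref{t:main}, $G$ is sharply $2$-transitive.

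\subsection{The flat seeds used in \cite{N}}
Those with $\Theta=\cyc_p$ fall under Corollary~\ref{c:free}. In the others, either $\Theta=\sym_3$, or $\Theta=\alt_4$ and $G$ is virtually free. The rigid subgroup $\Omega$ is a point stabilizer of $\Theta$. We have $X=G/P$, where $P=N_\Omega=\Omega\times\Z$ is malnormal and $G=P*_\Omega G'$. Conditions \ref{S1}--\ref{S3} are part of the definition in \cite{N}, and \ref{S4} and \ref{S5} follow from malnormality and the fact that $\Omega$ is a maximal docile subgroup. We verify the hypothesis of Observation~\ref{o:leaves}.

Flats correspond to points $y\in X$, with group $G_y$ and exceptional set $\{y\}$. Regard $X$ as a set of vertices of the Bass--Serre tree, and let $t$ be special for $y\ne y'$. It suffices to show that $t$ enumerates a translate of $A$ containing $y$. As $\Theta$ is transitive, $t$ is then not outer for $y$.

Suppose that $t$ has two entries $x,x'\notin\{y,y'\}$. Then $x'=fx=f'x$ with $f\in G_y$ and $f'\in G_{y'}$. The elements $f,f',f^{-1}f'$ are non-trivial and elliptic, so they fix a common vertex \cite[I.6.5]{Se}. By malnormality that vertex is not in $X$. So each of the three fixes an edge and has order $|\Omega|$.

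For $\sym_3$ this makes $f$ and $f'$ commute, contradicting malnormality. For $\alt_4$, the same result of \cite{Se}, applied to a tree with finite vertex stabilizers, shows that $\sg{f,f'}$ is finite. So it is a conjugate of $\Theta$. It is generated by the torsion of $G_y$ and $G_{y'}$, so it does not depend on $x$. The points $y,y',x$ have non-trivial stabilizers in it, so they lie in the corresponding translate of $A$. This holds for every entry $x\notin\{y,y'\}$, as required.

In the remaining case $k=3$, and the entries are $y$, $y'$ and $x=fy'=f'y$ with $f\in G_y$ and $f'\in G_{y'}$. These three vertices are equidistant, so $f$ and $f'$ fix the centre of the tripod they span. Hence $f$ and $f'$ are involutions, and they induce two different transpositions of $\{x,y,y'\}$. By Lemma~\ref{l:sets}, whose proof uses only \ref{S1} and \ref{S2}, this set is a translate of $A$.

\end{document}
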